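\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,bm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\title{Dynamic random intersection graph:\\
A short proof of the dynamic local limit and the dynamic giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic random intersection graph, groups of vertices switch on and off
independently, and every active group forms a clique. Milewska, van der Hofstad
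and Zwart identified the process limits of the neighborhood of a uniform vertex
and of the indicator that this vertex lies in the largest component.

We give a short, self-contained proof of both results. It uses no configuration
model, no earlier theorem on giant components and no tightness criterion for
processes. It needs only first moments of the weights and group sizes, includes
the critical case, and yields convergence in total variation for balls of fixed
radius and for the indicator process.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Many contacts in a social network arise because several people belong to one
group. Random intersection graphs \cite{KSS} model this by placing a clique on
each group. Since most gatherings are temporary, Milewska, van der Hofstad and
Zwart \cite{MHZ} proposed a version in which each potential group is switched on
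and off by its own Markov chain.

The two theorems that give \cite{MHZ} its title follow a uniformly chosen vertex
through time. The first is a process version of local convergence
\cite{AS,BS}: the evolving neighborhood of the vertex converges to an evolving
tree of cliques. The second says that the indicator of belonging to the largest
component converges to the indicator that the root of this tree has an infinite
component.

The proof in \cite{MHZ} passes through several models. The stationary graph is
conditioned on its degrees and compared with a bipartite configuration model,
whose local limit and giant are known from \cite{HKV1,HKV2}. The union of the
graphs over a time interval is then compared with a rescaled stationary graph,
and the switching times are added as marks. Finally, finite-dimensional
convergence and tightness are checked for each of the two processes.

\medskip\noindent\textbf{Contribution of the paper.}
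We prove both theorems directly in the original model. The local limit comes
from one inequality: every tree-shaped history of a neighborhood is at least as
likely in the graph as in a Poisson branching process. For the giant, we show
that during a short time interval a component that reaches far must meet a large
cluster of groups that never switch off, and that almost all of these clusters
are joined together. Membership of the giant can therefore be read off from one
finite neighborhood, at all times simultaneously.

\medskip\noindent\textbf{Outline of the paper.}
Section \ref{sec_model} defines the model and its limit. The theorems are in
Section \ref{sec_results}, and Section \ref{sec_discussion} relates the argument
to earlier work. Section \ref{sec_overview} states the intermediate results and
deduces the theorems from them. Section \ref{sec_proofs} proves the intermediate
results.

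\subsection{Model and notation}\label{sec_model}

\noindent\textbf{Assumptions on weights and group sizes.}
Each vertex $i\in[n]=\{1,\dots,n\}$ has a weight $w_i\geq0$, and
$\ell_n=\sum_iw_i$. Let $o_n$ be uniform on $[n]$ and independent of everything
else, and let $W_n=w_{o_n}$. Let $(p_k)_{k\geq2}$ be a probability distribution.

\begin{condition}[First moments]\label{cond}
As $n\to\infty$, $W_n\to W$ in distribution and
$\EE[W_n]\to\EE[W]\in(0,\infty)$. Moreover, $\mu=\sum_kkp_k<\infty$.
\end{condition}

This is assumed throughout. It makes $(W_n)$ uniformly integrable, so
$\max_iw_i/\ell_n\to0$. It also implies $W_n^\star\to W^\star$ in distribution,
where the star denotes size-biasing:
$\PP(W^\star\in\dd x)=x\PP(W\in\dd x)/\EE[W]$. We write
\begin{equation}
R=\frac{\EE[W^2]}{\EE[W]}\sum_{k\geq2}k(k-1)p_k\in(0,\infty].
\end{equation}

\medskip\noindent\textbf{Group dynamics.}
A \emph{group} is a set $a\subseteq[n]$ with $|a|\geq2$. Groups evolve
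independently. Group $a$ switches OFF at rate $1$ and switches ON at rate
\begin{equation}
\lambda_a=\frac{|a|!\,p_{|a|}\prod_{i\in a}w_i}{\ell_n^{|a|-1}}.
\end{equation}
These chains are right-continuous and stationary, so $a$ is ON at a given time
with probability $\pi_a=\lambda_a/(1+\lambda_a)$. The expansion of
$\ell_n^{k-1}$ contains the product of the weights of any $k-1$ distinct
vertices $(k-1)!$ times. Hence
\begin{equation}\label{rate_sum}
\sum_{a\ni i}\lambda_a\leq\sum_kkp_kw_i=\mu w_i.
\end{equation}
The multigraph $G_n^s$ on $[n]$, called $\mathrm{DRIG}_n^s(\bm w)$ in \cite{MHZ},
has one edge between $i\neq j$ for each group that contains both and is ON at
time $s$. Its largest component is $\CC_1^s$, with ties broken by any rule.

\medskip\noindent\textbf{The limiting object.}
Let $\nu$ be the measure $e^{-y}\,\dd b\,\dd y$ on intervals $S=[b,b+y)$, where
$b\in\mathbb R$ and $y>0$. It is translation invariant, and for an interval $I$
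of length $x$,
\begin{equation}\label{nu}
\nu(S\cap I\neq\varnothing)=1+x,\qquad
\nu(S\supseteq I)=e^{-x},\qquad
\int|S\cap I|\,\nu(\dd S)=x.
\end{equation}
We build a random tree whose root $o$ has weight $W$. The \emph{child groups} of
a vertex of weight $w$ are the points $(k,S)$ of a Poisson process with intensity
$wkp_k\,\nu(\dd S)$. Such a group is ON during $S$. It consists of the vertex and
$k-1$ new \emph{children}, which have i.i.d.\ weights distributed as $W^\star$
and reproduce independently by the same rule. Generations count vertices, and $o$
is in generation $0$.

Join two vertices when they share a group that is ON at time $s$, and let
$\CP^s$ be the component of $o$, with vertex set $\CC^s(o)$. This process is
stationary. Almost surely, each vertex has only finitely many groups that are ON
at some point of a given bounded interval.

This is the limit of \cite{MHZ}. Indeed, the number of child groups meeting
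$[0,t]$ is mixed Poisson, with parameter $(1+t)\mu W$ at the root and
$(1+t)\mu W^\star$ elsewhere. Each has size $k$ with probability $kp_k/\mu$. Its
\emph{mark} $(\max\{b,0\},b+y)$ is independent of the size and has distribution
function $(1+s_1-e^{s_1-s_2})/(1+t)$ for $s_1\in[0,t]$ and $s_2\geq s_1$.

\medskip\noindent\textbf{Local topology.}
Let $B_r(G,o)$ be the rooted subgraph induced by the vertices within distance $r$
of $o$. The space $\mathcal G_\star$ of connected, locally finite rooted
multigraphs, up to isomorphism, is Polish under the metric $1/(1+r^*)$, where
$r^*$ is the supremum of the radii at which the two balls are isomorphic. We
identify a rooted graph with the component of its root.

\subsection{Main results}\label{sec_results}
Fix $t>0$. The next two theorems contain \cite[Theorems 1.6 and 1.8]{MHZ}.

\subsubsection{Dynamic local convergence}

\begin{theorem}[Dynamic local limit]\label{thm_local}
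Under Condition \ref{cond}, for every $r$ there are couplings such that
\[
\PP\big(B_r(G_n^s,o_n)\simeq B_r(\CP^s,o)\text{ for all }s\in[0,t]\big)
\longrightarrow1.
\]
In particular, $((G_n^s,o_n))_{s\in[0,t]}$ converges in distribution to
$((\CP^s,o))_{s\in[0,t]}$ in the Skorokhod $J_1$ topology on
$D([0,t],\mathcal G_\star)$. The same holds when each edge is marked with the
first time in $[0,t]$ at which its group is ON and the next time at which that
group switches OFF.
\end{theorem}

\subsubsection{Dynamic giant component}
Let $J_n(s)=\ind{o_n\in\CC_1^s}$ and $J(s)=\ind{|\CC^s(o)|=\infty}$.

\begin{theorem}[Dynamic giant]\label{thm_giant}
Under Condition \ref{cond}, $J$ is almost surely a right-continuous step function
on $[0,t]$, and there are couplings such that
\[
\PP\big(J_n(s)=J(s)\text{ for all }s\in[0,t]\big)\longrightarrow1.
\]
In particular, $(J_n(s))_{s\in[0,t]}$ converges in distribution to
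$(J(s))_{s\in[0,t]}$ in the Skorokhod $J_1$ topology.
\end{theorem}

\noindent Theorems \ref{thm_local} and \ref{thm_giant} are deduced in Sections
\ref{sec_ov_local} and \ref{sec_ov_giant}, respectively.

\subsection{Discussion}\label{sec_discussion}

\noindent\textbf{Comparison with the original proof.}
Our numbering and description of \cite{MHZ} refer to its arXiv version of August
2023. We keep two of its ideas: recording the dynamics as marks on a union graph,
and approximating $J_n$ by the indicator that the component of $o_n$ reaches
distance $r$. We use none of its lemmas. In \cite{MHZ} the approximation is made
at fixed times, and tightness of $J_n$ is derived from a two-jump estimate for
balls. That estimate depends on the radius, which must afterwards tend to
infinity. We make the approximation uniformly in time
(Proposition \ref{prop_localization}), so this exchange of limits does not arise.

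\medskip\noindent\textbf{Scope.}
The second-moment assumptions of \cite{MHZ} are not needed. For the weights, this
is already remarked there. The law of large numbers for the static giant, which
is an input in \cite{MHZ}, follows from our argument (Remark \ref{rem_static}).
We do not treat the separate result of \cite{MHZ} on the maximum group size.

\medskip\noindent\textbf{Other work on dynamic local convergence.}
Dort and Jacob \cite{DJ} couple dynamic balls with dynamic trees for
inhomogeneous random graphs, using approximation by finitely many types. Marked
union graphs are developed further in \cite{SIR}. The branching process with
labels in $[n]$ that we use is a group version of the one of Norros and Reittu
\cite{NR}. Branching processes of cliques describe the static model of
Bollob\'as, Janson and Riordan \cite{BJR}.

\medskip\noindent\textbf{Other work on the giant.}
Proposition \ref{prop_localization} is a time-uniform form of the principle that
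the giant is almost local \cite{H}. Lemma \ref{lem_sprinkling} is the classical
sprinkling argument \cite{AKS}; see \cite{BR} for its combination with local
counts.

\medskip\noindent\textbf{Relationship to dynamical percolation.}
Comparing with edges that stay open throughout a short interval goes back to
H\"aggstr\"om, Peres and Steif \cite{HPS}. They also ruled out exceptional times
at criticality when the percolation probability grows at most linearly. Peres,
Schramm and Steif \cite[Theorem 1.3]{PSS} proved that, on a class of spherically
symmetric trees, the times in $[0,1]$ at which the root percolates form finitely
many intervals. Proposition \ref{prop_tree} gives the analogues of these facts
for our tree by one-step recursions. Its supercritical part adapts the standard
fact that a supercritical branching process conditioned on extinction is
subcritical.

\section{Overview of the proofs}\label{sec_overview}

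\subsection{The union graph and dynamic local convergence}\label{sec_ov_local}
The \emph{trace} $S_a$ of a group $a$ is the set of times in $[0,t]$ at which it
is ON. In the \emph{union graph}, two vertices are adjacent when they share a
group with non-empty trace. The \emph{history} $N_r(i)$ is rooted at $i$ and
consists of
\begin{itemize}
\item the vertices within distance $r$ of $i$ in the union graph, whose number we
denote by $|N_r(i)|$;
\item the groups with non-empty trace that contain a vertex at distance less than
$r$, together with their traces.
\end{itemize}
Let $T_r$ be the history of $o$ in the limiting tree. It is almost surely finite.
We compare histories up to renaming of vertices, and they do not record weights.

\begin{proposition}[Convergence of histories]\label{prop_history}
Let $o_n'$ and $T_r'$ be independent copies of $o_n$ and $T_r$. For all $r$ and
$t$, the pair $(N_r(o_n),N_r(o_n'))$ converges in total variation to
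$(T_r,T_r')$.
\end{proposition}

\noindent We prove this in Section \ref{sec_pf_history}. It gives the limits of
the first two moments of the proportion of vertices whose history lies in a
measurable set $\mathcal A$. By Chebyshev's inequality,
\begin{equation}\label{lln}
\frac1n\#\{i:N_r(i)\in\mathcal A\}\stackrel{\PP}{\longrightarrow}
\PP(T_r\in\mathcal A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Couple so that $N_{r+1}(o_n)=T_{r+1}$ with high probability. These histories
determine the balls of radius $r$ at all $s\in[0,t]$, which proves the first
claim. They also determine the marks, except for the remaining lifetimes of the
groups that are ON at time $t$. Given the histories, these lifetimes are
independent standard exponentials in both models, so we can take them to be equal.

The path $s\mapsto(\CP^s,o)$ is c\`adl\`ag, being the uniform limit of the
right-continuous step functions $s\mapsto B_r(\CP^s,o)$. Under the coupling, the
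two paths are with high probability within uniform distance $1/(r+1)$, and hence
within this Skorokhod distance. As $r$ is arbitrary, convergence in distribution
follows.
\end{proof}

\subsection{Dynamic giant component}\label{sec_ov_giant}
Let $J_n^{(r)}(s)$ be the indicator that some vertex is at distance exactly $r$
from $o_n$ in $G_n^s$. Let $J^{(r)}(s)$ be the indicator that $\CC^s(o)$ meets
generation $r$.

\medskip\noindent\textbf{Core groups and anchors.}
Given $\delta>0$, call a group \emph{core} if it is ON throughout $[0,2\delta]$.
A \emph{core component} is a component of the graph formed by the core groups. A
vertex of the tree is an \emph{anchor} if it has an infinite line of descendants
along core groups. Every vertex on such a line is again an anchor. Define
\[
\mathcal E_r=\big\{\text{for some }s\in[0,\delta],\ \CC^s(o)
\text{ meets generation $r$ but contains no anchor of generation $r$}\big\}.
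\]

\begin{proposition}[Far-reaching components in the tree]\label{prop_tree}
\leavevmode
\begin{enumerate}[(a)]
\item If $R\leq1$, then $\PP(J^{(r)}(s)=1\text{ for some }s\in[0,1])\to0$ as
$r\to\infty$.
\item If $R>1$, there is a $\delta>0$ such that
$\zeta:=\PP(o\text{ is an anchor})>0$ and $\PP(\mathcal E_r)\to0$ as
$r\to\infty$.
\end{enumerate}
\end{proposition}

Core groups stay ON for twice as long as the interval $[0,\delta]$ that we study.
The groups that last until $\delta$ but not until $2\delta$ serve to join the
large core components. Let $Z_{n,L}$ be the set of $i\in[n]$ whose core component
has at least $L$ vertices.

\begin{lemma}[Large core components are joined]\label{lem_sprinkling}
For all $\delta,\varepsilon>0$ there are an integer $L$ and random sets
$H_n\subseteq[n]$ such that $H_n$ lies in a single component of $G_n^s$ for every
$s\in[0,\delta]$, and
$\limsup_n\EE|Z_{n,L}\setminus H_n|/n\leq\varepsilon$.
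\end{lemma}

Together, these results show that the giant is local at all times.

\begin{proposition}[Uniform localization of the giant]\label{prop_localization}
For every $t>0$,
\begin{align}
\lim_{r\to\infty}\PP\big(J(s)\neq J^{(r)}(s)\text{ for some }s\in[0,t]\big)&=0,
\label{loc_tree}\\
\lim_{r\to\infty}\limsup_{n\to\infty}
\PP\big(J_n(s)\neq J_n^{(r)}(s)\text{ for some }s\in[0,t]\big)&=0.
\label{loc_graph}
\end{align}
\end{proposition}

\noindent These three statements are proved in Sections
\ref{sec_pf_tree}--\ref{sec_pf_localization}.

\begin{proof}[Proof of Theorem \ref{thm_giant}]
Each $J^{(r)}$ is a right-continuous step function on $[0,t]$. By
\eqref{loc_tree}, $J$ almost surely coincides with one of them. The paths
$J_n^{(r)}$ and $J^{(r)}$ are obtained by applying the same function to
$N_r(o_n)$ and $T_r$. By Proposition \ref{prop_history}, the total variation
distance between the laws of $J_n$ and $J$ is therefore at most the sum of the
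probabilities in \eqref{loc_tree} and \eqref{loc_graph}, plus a term that
vanishes as $n\to\infty$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{remark}[Static giant component]\label{rem_static}
The mean absolute difference between $|\CC_1^0|/n$ and the proportion of vertices
that have a vertex at distance $r$ in $G_n^0$ is at most
$\PP(J_n(0)\neq J_n^{(r)}(0))$. Thus \eqref{lln} and Proposition
\ref{prop_localization} give $|\CC_1^0|/n\to\PP(|\CC^0(o)|=\infty)$ in
probability. By Proposition \ref{prop_tree}, this limit is positive exactly when
$R>1$.
\end{remark}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of convergence of histories}\label{sec_pf_history}

\begin{proof}[Proof of Proposition \ref{prop_history}]
Grow two independent trees by the rule of Section \ref{sec_model}, but assign the
weights through labels in $[n]$. The roots get uniform labels, every other vertex
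independently gets label $j$ with probability $w_j/\ell_n$, and a vertex with
label $j$ has weight $w_j$. Let $F_n$ be the pair of histories of depth $r$ of the
two roots, with their labels.

\medskip\noindent\textbf{Step 1: Without its labels, $F_n$ converges.}
The numbers of child groups in $F_n$ are independent and mixed Poisson, with
parameter $(1+t)\mu W_n$ at the roots and $(1+t)\mu W_n^\star$ elsewhere. Their
mass functions converge to those for $W$ and $W^\star$. The sizes and traces of
the groups are i.i.d., with a law that does not depend on $n$. So the probability
of each finite forest shape converges, and given the shape the traces have the
same law as in the limit. By Scheff\'e's lemma, the unlabelled $F_n$ converges in
total variation to $(T_r,T_r')$.

In particular, the number of vertices of $F_n$ is tight. Read the non-root labels
in breadth-first order from an i.i.d.\ list. A repetition among the two root
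labels and the first $M$ entries has probability at most
$(M+2)^2\max_iw_i/\ell_n\to0$. Hence the labels of $F_n$ are distinct with high
probability.

\medskip\noindent\textbf{Step 2: The law of $F_n$.}
Let $\nu_t$ be the image under $S\mapsto S\cap[0,t]$ of $\nu$ restricted to
intervals meeting $[0,t]$. Under $\nu_t$, the left endpoint has mass $1$ at $0$
and density $1$ on $(0,t]$, and the interval lasts for a standard exponential
time, cut off at $t$.

Let $i\in a$ and $|a|=k$. At a vertex labelled $i$, child groups of size $k$ with
label set $a$ and trace in $\dd S$ have intensity
\[
w_ikp_k\,(k-1)!\prod_{j\in a\setminus\{i\}}\frac{w_j}{\ell_n}\;\nu_t(\dd S)
=\lambda_a\nu_t(\dd S).
\]
Fix a possible forest $F$ of depth at most $r$ with distinct labels, and let
$F^\circ$ be the set of its labels in generations less than $r$. Then $F_n$
equals $F$, with traces in $(\dd S_a)_{a\in F}$, with probability
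\begin{equation}\label{forest_law}
\frac1{n^2}\exp\Big(-(1+t)\mu\sum_{i\in F^\circ}w_i\Big)
\prod_{a\in F}\lambda_a\nu_t(\dd S_a).
\end{equation}

\medskip\noindent\textbf{Step 3: Comparison with the graph.}
In the graph, for single intervals $S$,
\begin{align*}
\PP(S_a\in\dd S)&=\frac{\lambda_a}{1+\lambda_a}e^{-\lambda_a(t-|S|)}\nu_t(\dd S)
\geq e^{-(1+t)\lambda_a}\lambda_a\nu_t(\dd S),\\
\PP(S_a=\varnothing)&=\frac{e^{-\lambda_at}}{1+\lambda_a}
\geq e^{-(1+t)\lambda_a}.
\end{align*}
In the first line, $\lambda_a/(1+\lambda_a)$ is both the probability of starting
ON and the probability of starting OFF multiplied by the switching rate. The
exponential factor accounts for the time spent OFF.

The pair $(N_r(o_n),N_r(o_n'))$ equals $F$ if the two roots are correct, the
groups of $F$ have the prescribed traces, and all other groups meeting $F^\circ$
have empty trace. Every group of $F$ meets $F^\circ$. By independence, this event
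has probability at least
\[
\frac1{n^2}\exp\Big(-(1+t)\sum_{a:\,a\cap F^\circ\neq\varnothing}\lambda_a\Big)
\prod_{a\in F}\lambda_a\nu_t(\dd S_a),
\]
which is at least \eqref{forest_law} by \eqref{rate_sum}. So the law of the
labelled pair $(N_r(o_n),N_r(o_n'))$ dominates the law of $F_n$ on forests with
distinct labels. Both are probability measures, so their total variation distance
is at most the probability that $F_n$ repeats a label. Step 1 completes the proof.
\end{proof}

\subsection{Proof of the estimates for the limiting tree}\label{sec_pf_tree}

\begin{proof}[Proof of Proposition \ref{prop_tree}]
Let $\PP^\star$ be the law of the tree when the root has weight $W^\star$. It
suffices to prove the two limits under $\PP^\star$. Indeed, either event at depth
$r+1$ forces the same event at depth $r$ in the subtree of one of the finitely
many children that are joined to $o$ during the time interval in question. These
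subtrees are i.i.d.\ with law $\PP^\star$, so dominated convergence applies.

Define the increasing concave functions
\[
f(z)=1-\EE[e^{-zW^\star}]\quad(z\geq0),\qquad
g(u)=\sum_kkp_k\big(1-(1-u)^{k-1}\big)\quad(0\leq u\leq1).
\]
They vanish at $0$, are continuously differentiable away from $0$, and satisfy
$f'(0+)g'(0+)=R$. Suppose that each child in a group with interval $S$ has some
property independently with probability $q(S)$. By Poisson thinning,
\begin{equation}\label{thinning}
\PP^\star(\text{some child of $o$ has the property})
=f\Big(\int g(q(S))\,\nu(\dd S)\Big).
\end{equation}

\medskip\noindent\textbf{Part (a): $R\leq1$.}
For $x\in[0,1]$, let $u_r(x)=\PP^\star(J^{(r)}(s)=1\text{ for some }s\in[0,x])$.
This is non-decreasing in $x$ and decreases in $r$ to a limit $u(x)$. We must
show that $u(1)=0$. For $x\in(0,1]$ and $I=[0,x]$, set
\[
z(x)=\int_{S\cap I\neq\varnothing}u(|S\cap I|)\,\nu(\dd S)\leq2.
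\]
The root reaches generation $r+1$ during $I$ only if some child, in a group with
interval $S$, reaches $r$ further generations during $S\cap I$. We apply
\eqref{thinning}, stationarity and $g(q)\leq g'(0+)q$, and let $r\to\infty$. This
gives $u(x)\leq h(z(x))$, where $h(z)=f(g'(0+)z)$. Here $g'(0+)$ is finite
because $R$ is.

We have $h(0)=0$, $h'(0+)=R\leq1$ and $h''\leq h''(2)<0$ on $(0,2]$. So
$h(z)\leq z-cz^2$ on $[0,2]$ for some $c>0$. In particular $u(x)\leq z(x)$, and
hence
\begin{equation}\label{critical}
u(x)+cu(x)^2\leq z(x).
\end{equation}
We bound $z(x)$ in two ways, both times using \eqref{nu}. First, monotonicity
gives $z(x)\leq(1+x)u(x)$, so \eqref{critical} shows that
\[
V:=\sup_{0<x\leq1}u(x)/x\leq1/c.
\]
Second, we separate the intervals $S\supseteq I$ and use $u(y)\leq Vy$ for the
others:
\[
z(x)\leq e^{-x}u(x)+V(x-xe^{-x}).
\]
Now \eqref{critical} gives
$cu(x)^2\leq(1-e^{-x})(Vx-u(x))\leq x(Vx-u(x))$, that is,
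\[
\frac{u(x)}x+c\Big(\frac{u(x)}x\Big)^2\leq V.
\]
Taking the supremum over $x$ yields $V+cV^2\leq V$, so $V=0$.

\medskip\noindent\textbf{Part (b): $R>1$.}
The function $f(g(u))-u$ is positive for small $u>0$ and negative at $u=1$. Apply
the mean value theorem between a point where it is positive and its next zero.
This gives a $u_0\in(0,1)$ where the function is positive and its derivative is
negative. By continuity, we can choose $\delta>0$ such that
\begin{equation}\label{delta}
f\big(e^{-2\delta}g(u_0)\big)>u_0,\qquad
\rho:=(1+\delta)\,g'(u_0)\,f'\big(e^{-2\delta}g(u_0)\big)<1.
\end{equation}
Let $\theta=\PP^\star(o\text{ is an anchor})$. By \eqref{thinning} and
\eqref{nu}, the $\PP^\star$-probability of a core line of descent of length $j$
is the $j$th iterate of $u\mapsto f(e^{-2\delta}g(u))$, started at $1$. By
\eqref{delta}, all these iterates exceed $u_0$. K\H{o}nig's lemma gives
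$\theta\geq u_0$, and therefore
$\zeta=1-\EE[\exp(-We^{-2\delta}g(\theta))]>0$.

Suppose that $\mathcal E_{r+1}$ occurs at time $s$. Let $v$ be a child of $o$
through which $\CC^s(o)$ reaches generation $r+1$, and let $a$ be the group
containing $o$ and $v$. Then
\begin{itemize}
\item the interval of $a$ meets $[0,\delta]$, and $\mathcal E_r$ occurs in the
subtree of $v$;
\item no other child in $a$ is an anchor;
\item no core group of $o$ other than $a$ contains a child that is an anchor.
\end{itemize}
The last two statements hold because such an anchor would put an anchor of
generation $r+1$ in $\CC^s(o)$.

We bound $\PP^\star(\mathcal E_{r+1})$ by the expected number of pairs $(a,v)$
with these three properties. Given the weight of $o$, its child groups together
with their subtrees form a Poisson process. The Mecke formula
\cite[Chapter 4]{LP} states that
$\EE\sum_{y\in\Pi}\varphi(y,\Pi\setminus\{y\})=\int\EE[\varphi(y,\Pi)]\,m(\dd y)$
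for a Poisson process $\Pi$ with intensity $m$ and measurable $\varphi\geq0$. It
gives
\begin{align*}
\PP^\star(\mathcal E_{r+1})
&\leq\EE\Big[W^\star(1+\delta)\sum_kkp_k(k-1)\,\PP^\star(\mathcal E_r)\,
(1-\theta)^{k-2}\,e^{-W^\star e^{-2\delta}g(\theta)}\Big]\\
&=(1+\delta)\,g'(\theta)\,f'\big(e^{-2\delta}g(\theta)\big)\,
\PP^\star(\mathcal E_r)
\leq\rho\,\PP^\star(\mathcal E_r).
\end{align*}
The last step uses $\theta\geq u_0$ and concavity. Hence
$\PP^\star(\mathcal E_r)\leq\rho^r\to0$.
\end{proof}

\subsection{Proof that large core components are joined}\label{sec_pf_sprinkling}

\begin{proof}[Proof of Lemma \ref{lem_sprinkling}]
Let $\eta=\varepsilon/(\mu+3)$, let $L\geq2$, and put
$Z'=\{i\in Z_{n,L}:w_i\geq\eta\}$. Every vertex of $Z_{n,L}$ lies in a group that
is ON at time $0$, so $\EE|Z_{n,L}\setminus Z'|\leq\mu\eta n$ by
\eqref{rate_sum}. Let $G'$ be the graph formed by the groups that are ON
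throughout $[0,\delta]$, and let $H_n$ be a component of $G'$ with the most
vertices of $Z'$. It suffices to find $L$ such that
$|Z'\setminus H_n|\leq3\eta n$ with high probability.

Condition on the set of core groups, which determines $Z'$. Each other group $a$
belongs to $G'$ independently, with probability at least
$\pi_a(e^{-\delta}-e^{-2\delta})$. Fix $k$ with $p_k>0$. Since $\ell_n=O(n)$, this
probability is at least $c_1n^{1-k}$ when $a\subseteq Z'$ and $|a|=k$. Here and
below, $n$ is large and the constants $c_1,c_2>0$ do not depend on $n$ or $L$.

A \emph{split} is a partition $Z'=A\cup B$ with $|A|,|B|\geq\eta n$ such that no
core component meets both parts. At most $n/L$ core components meet $Z'$, so there
are at most $2^{n/L}$ splits. For each split, at least $c_2n^k$ groups of size $k$
have one vertex in $A$ and the rest in $B$, and none of them is core. The
probability that some split has no edge of $G'$ between its parts is thus at most
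$2^{n/L}e^{-c_1c_2n}$. This tends to $0$ if $L>1/(c_1c_2)$.

If $|Z'\setminus H_n|>3\eta n$, such a split exists. When
$|Z'\cap H_n|\geq\eta n$, take $A=Z'\cap H_n$. Otherwise, every component of $G'$
has fewer than $\eta n$ vertices of $Z'$. Collect these vertices one component at
a time until their number lies in $[\eta n,2\eta n)$, and call the resulting set
$A$. In both cases $B=Z'\setminus A$ has more than $\eta n$ vertices.
\end{proof}

\subsection{Proof of uniform localization of the giant}\label{sec_pf_localization}

\begin{proof}[Proof of Proposition \ref{prop_localization}]
Take $\delta=1$ if $R\leq1$, and take $\delta$ from Proposition
\ref{prop_tree}(b) otherwise. By stationarity and a union bound over
$\lceil t/\delta\rceil$ intervals, it suffices to consider $s\in[0,\delta]$. None
of the bounds below depends on how ties are broken. Histories now refer to the
time interval $[0,2\delta]$, so they record which groups are core.

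By local finiteness, $J\leq J^{(r)}$. Outside $\mathcal E_r$, the equality
$J^{(r)}(s)=1$ implies that $\CC^s(o)$ contains an anchor, and so $J(s)=1$. Thus
\eqref{loc_tree} follows from Proposition \ref{prop_tree} in both regimes.

We turn to \eqref{loc_graph}. Whether $i\in Z_{n,L}$ is determined by $N_L(i)$, so
\eqref{lln} gives
\begin{equation}\label{core_lln}
|Z_{n,L}|/n\stackrel{\PP}{\longrightarrow}
\zeta_L:=\PP(\text{the core component of $o$ has at least $L$ vertices}).
\end{equation}
Here $\zeta_L>0$, because the number of core groups of $o$ is mixed Poisson with
parameter $e^{-2\delta}\mu W$. If $R>1$, then also $\zeta_L\geq\zeta$.

\medskip\noindent\textbf{Step 1: Vertices of the largest component reach far.}
By \eqref{core_lln}, with high probability $|\CC_1^s|\geq L$ for all
$s\in[0,\delta]$. If $J_n(s)>J_n^{(r)}(s)$, then $\CC_1^s$ is contained in
$N_r(o_n)$. Hence
\[
\limsup_{n\to\infty}\PP\big(J_n(s)>J_n^{(r)}(s)\text{ for some }s\in[0,\delta]\big)
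\leq\PP(|T_r|\geq L).
\]
Letting $L\to\infty$ shows that the left-hand side is $0$ for every $r$.

\medskip\noindent\textbf{Step 2: Vertices that reach far are in the largest component.}
It remains to bound the probability that $J_n^{(r)}(s)>J_n(s)$ for some
$s\in[0,\delta]$. If $R\leq1$, Propositions \ref{prop_history} and
\ref{prop_tree}(a) show that it vanishes as $n\to\infty$ and then $r\to\infty$.

Let $R>1$. Fix $r$, $M$ and $\varepsilon$, take $L$ and $H_n$ from Lemma
\ref{lem_sprinkling}, and put $X=Z_{n,L}\setminus H_n$. Call $i\in[n]$ \emph{bad}
if at least one of the following holds:
\begin{enumerate}[(i)]
\item $|N_{2r}(i)|>M$;
\item $N_r(i)$ contains a vertex of $X$;
\item for some $s\in[0,\delta]$, the set of vertices at distance $r$ from $i$ in
$G_n^s$ is non-empty and disjoint from $Z_{n,L}$.
\end{enumerate}
If a vertex $j$ lies in $N_r(i)$, then $i\in N_r(j)\subseteq N_{2r}(i)$ as vertex
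sets. So each $j\in X$ accounts for at most $M$ vertices that satisfy (ii) but not
(i). Property (iii) is determined by $N_{r+L}(i)$. In the tree it implies
$\mathcal E_r$, since anchors have infinite core components. By Proposition
\ref{prop_history},
\begin{equation}\label{bad}
\limsup_{n\to\infty}\PP(o_n\text{ is bad})\leq
\beta:=\PP(|T_{2r}|>M)+M\varepsilon+\PP(\mathcal E_r).
\end{equation}

Let $i$ be a vertex that is not bad, and let $s\in[0,\delta]$. If some vertex is
at distance $r$ from $i$ in $G_n^s$, then $i$ is connected to $H_n$ at time $s$,
because (ii) and (iii) fail. Otherwise its component has at most $M$ vertices,
because (i) fails. Consequently, every component of $G_n^s$ that does not contain
$H_n$ either has at most $M$ vertices or consists of bad vertices.

Suppose now that $n>2M/\zeta$, that $|H_n|\geq\zeta n/2$, and that fewer than
$\zeta n/2$ vertices are bad. Then the component containing $H_n$ is the unique
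largest one at every $s\in[0,\delta]$. If in addition $o_n$ is not bad, it follows
that $J_n^{(r)}\leq J_n$ on $[0,\delta]$.

By \eqref{core_lln}, $|H_n|\geq|Z_{n,L}|-|X|\geq3\zeta n/4-|X|$ with high
probability. Markov's inequality for $|X|$ and for the number of bad vertices,
together with \eqref{bad}, therefore gives
\[
\limsup_{n\to\infty}\PP\big(J_n^{(r)}(s)>J_n(s)\text{ for some }s\in[0,\delta]\big)
\leq\frac{4\varepsilon}{\zeta}+\frac{2\beta}{\zeta}+\beta.
\]
Let $\varepsilon\to0$ and then $M\to\infty$. The bound becomes
$(1+2/\zeta)\PP(\mathcal E_r)$, which tends to $0$ as $r\to\infty$ by Proposition
\ref{prop_tree}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
Largest random component of a $k$-cube.
\emph{Combinatorica} 2 (1982), 1--7.

\bibitem{AS} D.~Aldous and J.~M.~Steele.
The objective method: probabilistic combinatorial optimization and local weak
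convergence. In \emph{Probability on Discrete Structures}, Springer, 2004, 1--72.

\bibitem{BS} I.~Benjamini and O.~Schramm.
Recurrence of distributional limits of finite planar graphs.
\emph{Electron. J. Probab.} 6 (2001), no.~23.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan.
Sparse random graphs with clustering.
\emph{Random Structures Algorithms} 38 (2011), 269--323.

\bibitem{BR} B.~Bollob\'as and O.~Riordan.
An old approach to the giant component problem.
\emph{J. Combin. Theory Ser. B} 113 (2015), 236--260.

\bibitem{DJ} L.~Dort and E.~Jacob.
Local weak limit of dynamical inhomogeneous random graphs.
arXiv:2303.17437.

\bibitem{HPS} O.~H\"aggstr\"om, Y.~Peres and J.~E.~Steif.
Dynamical percolation.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 497--528.

\bibitem{H} R.~van der Hofstad.
The giant in random graphs is almost local.
arXiv:2103.11733.

\bibitem{HKV1} R.~van der Hofstad, J.~Komj\'athy and V.~Vadon.
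Random intersection graphs with communities.
\emph{Adv. in Appl. Probab.} 53 (2021), 1061--1089.

\bibitem{HKV2} R.~van der Hofstad, J.~Komj\'athy and V.~Vadon.
Phase transition in random intersection graphs with communities.
\emph{Random Structures Algorithms} 60 (2022), 406--461.

\bibitem{KSS} M.~Karo\'nski, E.~R.~Scheinerman and K.~B.~Singer-Cohen.
On random intersection graphs: the subgraph problem.
\emph{Combin. Probab. Comput.} 8 (1999), 131--159.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{MHZ} M.~Milewska, R.~van der Hofstad and B.~Zwart.
Dynamic random intersection graph: dynamic local convergence and giant structure.
\emph{Random Structures Algorithms} 66 (2025), e21264. arXiv:2308.15629.

\bibitem{SIR} M.~Milewska, R.~van der Hofstad and B.~Zwart.
SIR on locally converging dynamic random graphs.
arXiv:2501.09623.

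\bibitem{NR} I.~Norros and H.~Reittu.
On a conditionally Poissonian graph process.
\emph{Adv. in Appl. Probab.} 38 (2006), 59--75.

\bibitem{PSS} Y.~Peres, O.~Schramm and J.~E.~Steif.
Dynamical sensitivity of the infinite cluster in critical percolation.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 491--514.

\end{thebibliography}

\end{document}
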